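\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ic}{\mathit{ic}}
\newcommand{\wtt}{\mathrm{wtt}}

\begin{document}
\title{The Least Instance Complexity in a\\ Recursively Enumerable Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kummer constructed a nonrecursive r.e.\ set whose instance complexity is at
most $\log C(x)+O(1)$. We determine the degrees in which this is possible:
they are the degrees of the r.e.\ sets whose initial segments have uniform
complexity at most $\log C(n)+O(1)$. The characterization extends to
wtt-degrees throughout the range from $\log C(x)$ to $C(x)$, and to T-degrees
below $C(x)/2$. For T-complete sets we lower Kummer's bound $(2/3)C(x)$ to
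$C(x)/2+O(1)$ and prove that this is optimal up to the additive constant.
We also characterize the wtt-degrees in which the Instance Complexity
Conjecture is true. Finally, every set that meets the logarithmic bound,
r.e.\ or not, is $K$-trivial.
\end{abstract}

\section{Introduction}

The instance complexity $\ic(x:A)$ is the size of a smallest total program
that decides whether $x\in A$ and never contradicts $A$, though it may
decline to answer on other inputs. Up to a constant it is at most the
Kolmogorov complexity $C(x)$. Orponen, Ko, Sch\"oning, and Watanabe
\cite{O94} conjectured that every nonrecursive r.e.\ set reaches this bound
infinitely often. This is the Instance Complexity Conjecture (ICC).

Kummer \cite[Theorem 3.2]{Ku} refuted ICC by constructing a nonrecursive
r.e.\ set $A$ with
\begin{equation}\label{eq:log}
\ic(x:A)\le\log C(x)+O(1).
\end{equation}
By a result announced by Tromp and proved in \cite[Theorem 3.1]{Ku}, only the
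constant in \eqref{eq:log} can be lowered. What remains is to say which sets
can replace $A$. Kummer showed that ICC holds for wtt-complete sets, and he
gave a T-complete set with $\ic(x:A)\le(2/3)C(x)+O(1)$
\cite[Theorems 4.3 and 4.7]{Ku}. We know of no later improvement of these
results.

We attach to every r.e.\ set $A$ one r.e.\ set $A^*\equiv_{\wtt}A$ whose
instance complexity is the least possible in its wtt-degree, and we express
this complexity by Loveland's uniform complexity $D_A(n)$ of the initial
segments of $A$ (Theorem~\ref{th:wtt}). The main results are as follows.
\begin{itemize}
\item The T-degree of $A$ contains an r.e.\ set satisfying \eqref{eq:log} iff
$D_A(n)\le\log C(n)+O(1)$ (Corollary~\ref{co:log}). These degrees form an
ideal of r.e.\ degrees. It includes all strongly jump-traceable r.e.\ degrees
and contains only $K$-trivial ones (Corollary~\ref{co:triv}).
\item Some T-complete r.e.\ set has $\ic(x:A)\le C(x)/2+O(1)$ for all $x$, and
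every such set has $\ic(x:A)\ge C(x)/2-O(1)$ for infinitely many $x$. The
lower bound holds for all T-complete r.e.\ sets, and more generally in every
array nonrecursive degree (Theorem~\ref{th:half}).
\item The wtt-degree of $A$ contains a counterexample to ICC iff $A$ is
nonrecursive and $D_A(n)=o(2^{C(n)})$ (Theorem~\ref{th:icc}).
\end{itemize}
In the last section we also treat sets that are not r.e.

Three devices are adapted from \cite{Ku}: the binary counter of Theorem 3.2,
the round-robin scheme of Theorem 4.7, and the counting of consistent programs
in Theorem 4.3. The descent through levels in Lemma~\ref{le:growth} resembles
the decanter method \cite{DHNS}. Related smallness notions are due to Calhoun
\cite{Ca}, who bounds the monotone complexity of initial segments by $K(n)$,
and to Ambos-Spies, Downey, and Monath \cite{ADM}, who study lowness for
wtt-reducibility. T-complete r.e.\ sets with very low prefix-free initial
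segment complexity were constructed by Barmpalias \cite{Ba}.

\medskip\noindent
{\it Notation and Definitions:}\\
Numbers are identified with binary strings, $l(p)$ is the length of $p$, and
$\log 0=0$. We fix an interpreter $U$ such that for each partial recursive
$\psi$ there is a string $w$ with $U(wp,z)=\psi(p,z)$ for all $p,z$. Put
$C(x|z)=\min\{l(p):U(p,z)=x\}$ and $C(x)=C(x|\lambda)$, where $\lambda$ is the
empty string. The output $\perp$ means ``don't know''.

\begin{definition}[\cite{O94}]
$\ic(x:A)$ is the least length of a program $p$ such that
$U(p,x)=\chi_A(x)$ and $U(p,z)\in\{\chi_A(z),\perp\}$ for all $z$. The set $A$
has \emph{hard instances} if $C(x)-\ic(x:A)$ does not tend to infinity.
\end{definition}

\begin{definition}[Loveland \cite{Lo}]
$D_A(n)$ is the least length of a program $p$ such that $U(p,x)=\chi_A(x)$ for
all $x\le n$. Nothing is required of $p$ on larger inputs.
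\end{definition}

A subscript $s$ refers to the state of a computation or enumeration after $s$
steps. The inputs, outputs, and queries of a computation that halts within $s$
steps are less than $s$. Let $E_k=\{x:C(x)\le k\}$, so $|E_k|<2^{k+1}$, and let
$\beta(k)=\max(E_k\cup\{0\})$. Let $\omega_k$ be the number of programs of
length at most $k$ that halt on $\lambda$, written with $k+1$ bits. From
$\omega_k$ we can compute $k$ and $\beta(0),\dots,\beta(k)$.

We often pad a program of length at most $k$ to length exactly $k+1$, so that
$k$ can be read off from a description. The constants in $O(\cdot)$ may depend
on the sets and functions under discussion. They do not depend on numerical
parameters, except for those shown as subscripts.

\section{Covering initial segments}

Throughout this section $A$ is r.e. A program which claims $x\notin A$ is
exposed when $x$ enters $A$, and it can never recover. We keep track of this
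as follows.

\begin{definition}
A program $p$ is \emph{refuted} at stage $s$ if $U_s(p,x)=0$ for some
$x\in A_s$. It is \emph{sound} if it is never refuted. A number $x$ is
\emph{$k$-cleared} at stage $s$ if $U_s(p,x)=0$ for some $p$ with $l(p)\le k$
that is not refuted at stage $s$. It is \emph{$k$-decided} if $x\in A$ or
$U(p,x)=0$ for some sound $p$ with $l(p)\le k$. Let $\rho_A(n)$ be the least
$k$ such that every $x\le n$ is $k$-decided.
\end{definition}

Let $s_k$ be the last stage at which a program of length at most $k$ becomes
refuted, or $0$ if there is none. The number of unsound programs of length at
most $k$ can be written with $k+1$ bits. From this string we can compute $k$,
$s_k$, the list of sound programs of length at most $k$, and hence $\chi_A(x)$
for every $k$-decided $x$. This proves part (a) of the next lemma.

\begin{lemma}\label{le:conv}
{\rm(a)} $D_A(n)\le\rho_A(n)+O(1)$.

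{\rm(b)} Let $X$ be a nonempty finite set that is enumerated, on input $k$, by
a program of length at most $e$, where $e\ge1$. If $D_A(\max X)\le k$, then
$\rho_A(\max X)\le k+O(e)$.
\end{lemma}

\begin{proof}
For (b), let $n_s=\max(X_s\cup\{0\})$. Call $s$ \emph{confirmed} if there is
$p$ with $l(p)\le k$ and $U_s(p,x)=\chi_{A_s}(x)$ for all $x\le n_s$. All large
stages are confirmed. A confirmed stage $s$ is a \emph{correction} if $A_s$
and $A_{s'}$ differ on $[0,n_{s'}]$, where $s'$ is the preceding confirmed
stage. In that case a program that confirmed $s'$ gives the value $0$ on some
$x\le n_{s'}$ in $A_s$, so it confirms no stage from $s$ on. Hence there are
fewer than $2^{k+1}$ corrections.

Their number, written with $k+1$ bits, together with the program for $X$
determines the last correction $s^*$ (let $s^*=0$ if there is none). For every
confirmed $s\ge s^*$ the set $A_s$ agrees with $A$ on $[0,n_s]$. On input $x$
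we now wait for a confirmed $s\ge s^*$ with $n_s\ge x$ and output
$\chi_{A_s}(x)$. This is a sound program of length $k+O(e)$, and it computes
$\chi_A$ on $[0,\max X]$.
\end{proof}

All our lower bounds for r.e.\ sets come from the following lemma. Because
witnesses for $\ic$ are total, a few test instances control a whole initial
segment.

\begin{lemma}\label{le:test}
Uniformly in $k$ and $n$ we can enumerate a set $X(k,n)$ of at most $2^{k+1}$
numbers such that, if $\ic(x:A)\le k$ for all $x\in X(k,n)$, then
$\rho_A(n)\le k$.
\end{lemma}

\begin{proof}
Call $p$ \emph{good} at stage $s$ if $l(p)\le k$, $p$ is not refuted at stage
$s$, and $U_s(p,x)\in\{\chi_{A_s}(x),\perp\}$ for all $x\le n$. Since $A_s$
only grows, the stages at which $p$ is good form an interval. Call $x\le n$
\emph{covered} at stage $s$ if $U_s(p,x)\ne\perp$ for some $p$ that is good at
stage $s$. We repeat two steps.
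\begin{enumerate}
\item[(1)] Wait until some $x\le n$ is not covered. Enumerate the least such
$x$ into $X(k,n)$.
\item[(2)] Wait until this $x$ is covered.
\end{enumerate}
The program that ends a wait in (2) was not good when that wait began. Each
program becomes good at most once, so (2) is completed fewer than $2^{k+1}$
times. This gives the bound on $|X(k,n)|$.

A witness for $\ic(x:A)\le k$ is good at all large stages. So, under the
hypothesis, every wait in (2) ends, and the procedure finally stays in (1).
Then every $x\le n$ is covered by some fixed program at infinitely many stages.
This program is sound, and it gives the value $0$ if $x\notin A$.
\end{proof}

\section{The least instance complexity in a wtt-degree}

Let $A$ be r.e. We code each element $x$ of $A$ by a triple
$\langle x,j,z\rangle$, using a recursive bijection with
$x\le\langle x,j,z\rangle$. The coordinate $j$ keeps the triple out of the way
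of short programs that have already cleared $x$. The coordinate $z$ keeps it
away from numbers already known to have low complexity.

\medskip\noindent
{\it Construction of $A^*$:} Suppose that $x$ enters $A$ at stage $s$. Let
$j(x)$ be the least $j\le x$ such that $x$ was $j$-cleared at some stage before
$s$, and let $j(x)=x$ if there is no such $j$. Let $z(x)$ be the least
$z<2^{x+1}$ with $\langle x,j(x),z\rangle\notin E_{x,s}$. Enumerate
$\langle x,j(x),z(x)\rangle$ into $A^*$ at stage $s$.

\medskip
We have $x\in A$ iff $\langle x,j,z\rangle\in A^*$ for some $j\le x$ and
$z<2^{x+1}$. Conversely, membership of $\langle x,j,z\rangle$ in $A^*$ can be
decided once $\chi_A(x)$ is known. Thus $A^*\equiv_{\wtt}A$.

\begin{theorem}\label{th:star}
For every r.e.\ set $A$ there is a constant $c$ such that the following holds
whenever $m\le2^k$, $e\ge1$, and $C(m|k)\le e$. If $D_A(n)\le k+e$ for all $n$
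with $C(n|k)\le m+c$, then
\[
\ic(y:A^*)\le k+ce\quad\text{for all $y$ with } C(y)\le k+m.
\]
\end{theorem}

\begin{proof}
List $E=E_{k+m}$ as $y_1,y_2,\dots$ in order of appearance, and divide the list
into \emph{rounds} of $2^k$ elements. The number $r$ of complete rounds is less
than $2^{m+1}$. For $1\le a\le r$ let $t_a$ be the stage at which $y_{a2^k}$
appears. Put $t_0=0$ and $t=t_r$. The function
\[
r(y)=|\{a:1\le a\le r,\ t_a\le y\}|
\]
is recursive, uniformly in $k$ and $m$. We have $r(y)<r$ for $y<t$, and
$r(y)=r$ for $y\ge t$.

Given $k$, the number $r$ written with $m+1$ bits determines $m$ and $t$. So
$C(t|k)\le m+O(1)$, and for $c$ large enough the hypothesis gives
$D_A(t)\le k+e$. We apply Lemma~\ref{le:conv}(b) to $\{t_0,\dots,t_r\}$, with
$k+e$ in place of $k$. It yields a number $h=k+O(e)$, $h\ge k$, such that every
$x\le t$ is $h$-decided.

We define four kinds of programs. In each case the input is
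$y=\langle x,j,z\rangle$, and every answer other than $\perp$ will equal
$\chi_{A^*}(y)$.

\smallskip\noindent
{\it Case 1: $x\le h+m$.} At most $h+m+1<2^{h+2}$ elements of $A^*$ have first
coordinate at most $h+m$. A program that knows their number finds all of them.
It decides every input with $x\le h+m$ and outputs $\perp$ on all other inputs.

\smallskip\noindent
{\it Case 2: $x>h+m$, $y\ge t$, and $y\in E$.} For $1\le i<2^k$, the program
$Q_i$ waits for the stage $s$ at which $y_{r(y)2^k+i}$ appears. If this element
is $y$ and $x>h+m$, it outputs $\chi_{A^*_s}(y)$. Otherwise it outputs $\perp$.
The answer is correct, because $y\in E_{x,s}$ cannot enter $A^*$ after stage
$s$. Since $r(y)\le r$ for all inputs, $Q_i$ is total if $r2^k+i\le|E|$.

An element $y\ge t$ of $E$ appears after stage $t$. So it equals $y_{r2^k+i}$
for some $1\le i<2^k$. Then $Q_i$ is total and decides $y$, provided that
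$x>h+m$.

\smallskip\noindent
{\it Case 3: $y<t$ and $j>h$.} For $0\le i\le m$, the program $P_i$ outputs
$\perp$ if $j\le h$ or the $i$-th binary digit of $r(y)$ is $1$. Otherwise it
waits for a stage $s$ at which $x\in A_s$ or $x$ is $h$-cleared, and it outputs
$\chi_{A^*_s}(y)$. The answer is correct: if $x$ enters $A$ after being
$h$-cleared, then $j(x)\le h<j$.

Suppose that the $i$-th digit of $r$ is $1$. Then $P_i$ outputs $\perp$ on all
$y\ge t$. It also halts on all $y<t$, since there $x$ is $h$-decided. So $P_i$
is total. If $y<t$, then $r(y)<r$, so some digit $i$ is $1$ in $r$ and $0$ in
$r(y)$. This $P_i$ is total and decides $y$, provided that $j>h$.

\smallskip\noindent
{\it Case 4: $x>h+m$, $y<t$, and $j\le h$.} If $t\le s_h$, let $t'=t$.
Otherwise let $t'$ be the first $t_a$ with $t_a>s_h$. Then $t'\le t$. The
number of unsound programs of length at most $h$ and one more bit determine
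$s_h$ and $t'$. The program $R$ has this information and acts as follows.
\begin{itemize}
\item If $x\le t'$, then $x$ is $h$-decided. $R$ computes $\chi_A(x)$ and
outputs $\chi_{A^*}(y)$.
\item If $x>\max(t',s_h,h)$ and $j\le h$, it outputs $0$.
\item Otherwise it outputs $\perp$.
\end{itemize}
Clearly $R$ is total. Suppose that an input of the second kind belongs to
$A^*$. Then $j(x)\le h<x$, so $x$ was $h$-cleared at some stage $s>x>s_h$. The
clearing program is therefore sound, which contradicts $x\in A$. Hence $R$ is
correct.

It remains to see that $R$ decides every $y$ of Case 4. This is clear if
$x\le t'$. Otherwise $t'<x\le y<t$. Then $t'\ne t$, so $t'>s_h$, and the second
clause applies.

\smallskip
Every $y\in E$ falls under one of the four cases. The program that decides it
is determined by $k$, $m$, $h$, the number of the case, and a string of exactly
$h+2$ bits. (For $P_i$ we use $i\le m\le2^k$.) The length of this string gives
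$h$, and $O(e)$ further bits give $h-k$ and $m$. Thus
$\ic(y:A^*)\le h+O(e)=k+O(e)$.
\end{proof}

To compare the two complexities exactly we use the following scale.

\begin{definition}
A \emph{rate} is a nondecreasing recursive function $g$ with $g(k)\le2^k$. A
set $A$ is \emph{$g$-easy} if there is $c$ such that for all $k,x$,
\[
C(x)\le k+g(k)\ \Rightarrow\ \ic(x:A)\le k+c.
\]
It is \emph{$g$-compressible} if there is $c$ such that for all $k,n$,
\[
C(n|k)\le g(k)-c\ \Rightarrow\ D_A(n)\le k+c.
\]
\end{definition}

Let $f$ be recursive with $\log n\le f(n)\le n$ and $f(n+1)-f(n)\in\{0,1\}$.
Then $\ic(x:A)\le f(C(x))+O(1)$ holds iff $A$ is $g$-easy for the rate
$g(k)=\max\{n:f(n)\le k\}-k$. So rates cover the entire range between
$\log C(x)$ and $C(x)$.

\begin{theorem}\label{th:wtt}
For every rate $g$ and every r.e.\ set $A$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $A$ is $g$-compressible.
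\item[\rm(b)] $A^*$ is $g$-easy.
\item[\rm(c)] $A$ is wtt-reducible to a $g$-easy r.e.\ set.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Apply Theorem~\ref{th:star} with $m=g(k)-d$, for suitable
constants $d$ and $e$. We obtain $\ic(y:A^*)\le k+O(1)$ whenever
$C(y)\le k+g(k)-d$. If $g(k)<d$, this holds trivially. Replacing $k$ by $k+d$
gives (b).

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $B$ be r.e.\ and $g$-easy with constant $a$. Suppose
that $C(n|k)\le g(k)-d$, where $d\ge1$, and form $X(k+a,n)$ for $B$. Any $x$ in
this set is described by $d$, a padded program for $n$ of length $g(k)-d+1$,
and an index of length $k+a+1$. Since $k+g(k)$ is strictly increasing, $d$ and
the total length determine $k$. Hence
\[
C(x)\le k+g(k)-d+2\log d+O(1),
\]
which is at most $k+g(k)$ for a large enough constant $d$. Lemmas~\ref{le:test}
and~\ref{le:conv}(a) now give $D_B(n)\le k+O(1)$. Thus $B$ is $g$-compressible.

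If $A\le_{\wtt}B$ with increasing recursive use bound $u$, then
\begin{equation}\label{eq:use}
D_A(n)\le D_B(u(n))+O(1)
\end{equation}
and $C(u(n)|k)\le C(n|k)+O(1)$. So $A$ is $g$-compressible as well.
\end{proof}

Two families of rates will be used below. For $g(k)=2^k$, the notions
``$g$-compressible'' and ``$g$-easy'' mean, respectively,
\begin{equation}\label{eq:rate1}
D_A(n)\le\log C(n)+O(1)\quad\text{and}\quad\ic(x:A)\le\log C(x)+O(1).
\end{equation}
For rational $p>0$ and $g(k)=\min(\lfloor k/p\rfloor,2^k)$ they mean
\begin{equation}\label{eq:rate2}
D_A(n)\le p\,C(n)+O(1)\quad\text{and}\quad
\ic(x:A)\le\frac{p}{1+p}\,C(x)+O(1).
\end{equation}
Indeed, for these rates the value $g(k)$ leaves boundedly many possibilities
for $k$. So, by padding, $C(n|k)\le g(k)$ implies $C(n)\le g(k)+O(1)$.

The mere absence of hard instances does not come with a recursive rate.
Nevertheless the same set $A^*$ settles this case.

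\begin{theorem}\label{th:icc}
For every r.e.\ set $A$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $D_A(n)=o(2^{C(n)})$.
\item[\rm(b)] $A^*$ has no hard instances.
\item[\rm(c)] $A$ is wtt-reducible to an r.e.\ set without hard instances.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Fix $m\ge2$, and let $c$ be as in Theorem~\ref{th:star}.
If $C(n|k)\le m+c$, then $C(n)\le\log k+O_m(1)$. So, for all large $k$, every
such $n$ has $D_A(n)\le k$. Theorem~\ref{th:star}, with $e=O(\log m)$, shows
that $C(y)-\ic(y:A^*)\ge m-O(\log m)$ for almost all $y$. Since $m$ was
arbitrary, (b) follows.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $B$ be r.e.\ without hard instances, and fix $d$. View
a shortest program for $n$ as a number $k2^d+i<2^{C(n)+1}$ with $0\le i<2^d$.
Any $x\in X(k,n)$ is described by $i$ and an index of $k+1$ bits, so
$C(x)\le k+O_d(1)$. If $n$ is large, then so is $k$, and all these $x$ have
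$\ic(x:B)\le k$. Hence $D_B(n)\le2^{C(n)+1-d}+O(1)$ for almost all $n$. As $d$
was arbitrary, $B$ satisfies (a). By \eqref{eq:use}, so does every
$A\le_{\wtt}B$.
\end{proof}

\noindent
{\it Remark:} Barzdin's r.e.\ set has $D_A(n)\ge\log n-O(1)$ (see
\cite[Section 2]{Ku}), so it violates (a). Thus Theorem~\ref{th:icc} includes
Kummer's result that ICC holds for wtt-complete sets.

\section{T-degrees and the threshold $C(x)/2$}

For Turing reductions the use in \eqref{eq:use} is no longer recursive. We show
that below $C(x)/2$ this does no harm, since the use grows slowly when it is
measured against $\beta$.

\begin{lemma}\label{le:growth}
Let $B$ be r.e.\ with $C(x)-2\,\ic(x:B)\to\infty$. For every nondecreasing
total function $f\le_T B$ there is $c$ such that $f(\beta(m))\le\beta(m+c)$ for
all $m$.
\end{lemma}

\begin{proof}
All notions from Section 2 refer to $B$. Let $f=\Phi^B$, and let $L$ be a large
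constant, to be fixed below.

Any $x\in X(k,\beta(k+L))$ is described by $\omega_{k+L}$ and an index of $k+1$
bits, so $C(x)\le2k+O_L(1)$. By the hypothesis and Lemma~\ref{le:test}, there
is $k_0$, depending on $L$, such that
\begin{equation}\label{eq:dec}
\rho_B(\beta(k+L))\le k\quad\text{for all } k\ge k_0.
\end{equation}

Let $T(j,k)$ be the least $s$ such that $\Phi^{B_s}(\beta(jL))$ halts within
$s$ steps and, for each query $x\notin B_s$ of this computation, $U_s(p,x)=0$
for some sound $p$ with $l(p)\le k$. Let $T(j,k)=\infty$ if there is no such
$s$. A computation of this kind is the true computation $\Phi^B(\beta(jL))$. So
$T(j,k)$ bounds the output and the queries of the true computation, and it is
finite iff all these queries are $k$-decided. In particular $T(j,k)$ is finite
for large $k$. It is also nonincreasing in $k$.

\smallskip\noindent
{\it Claim:} If $L$ is large enough, the following holds whenever $jL\le k$. If
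$T(j,k+1)<\infty$ and $T(i,k+1)\le\beta(k)$ for all $i<j$, then
$T(j,k+1)\le\beta(k+L)$.

\smallskip\noindent
{\it Proof:} Since $C(s_{k+1})\le k+O(1)$, there is a constant $a$ with
$s_{k+1}\le\beta(k+a)$ for all $k$. From $L$ and $\omega_{k+a}$ we can compute
$\beta(k+a)$, the sound programs of length at most $k+1$, and all $\beta(iL)$
with $iL\le k$. For these $i$ we can therefore decide whether $T(i,k+1)\le s$,
for any given $s$.

If $T(j,k+1)\le\beta(k+a)$, we only need $L\ge a$. Otherwise $j$ is the least
$i$ with $T(i,k+1)>\beta(k+a)$. So we can find $j$ and then search for
$T(j,k+1)$. This gives $C(T(j,k+1))\le k+2\log L+O(1)$, where the constant does
not depend on $L$ or $k_0$. For large $L$ this is at most $k+L$. $\Box$

\smallskip
Fix such an $L$ and put $k_j=k_0+jL$. We prove by induction on $j$ that
\[
T(j,k_j+1)\le\beta(k_{j+1}).
\]
Let $k\ge k_j$. For $i<j$ the induction hypothesis gives
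$T(i,k+1)\le T(i,k_i+1)\le\beta(k_{i+1})\le\beta(k)$. Hence, if $T(j,k+1)$ is
finite, it is at most $\beta(k+L)$ by the Claim. Then all queries of the true
computation are $k$-decided by \eqref{eq:dec}, so $T(j,k)$ is finite too.
Descending from a large $k$, we find that $T(j,k_j+1)$ is finite. One more
application of the Claim completes the induction.

Thus $f(\beta(jL))\le\beta(k_0+(j+1)L)$ for all $j$. Since $f$ is
nondecreasing, $c=k_0+2L$ is as required.
\end{proof}

\begin{theorem}\label{th:T}
Let $g$ be a rate such that $g(k)-k$ is nondecreasing and unbounded. Then, for
r.e.\ $A$, the conditions of Theorem~\ref{th:wtt} are also equivalent to:
\begin{enumerate}
\item[\rm(d)] $A$ is T-reducible to a $g$-easy r.e.\ set.
\end{enumerate}
\end{theorem}

\begin{proof}
We have to show (d)$\Rightarrow$(a). Let $A\le_TB$, where $B$ is r.e.\ and
$g$-easy. Then $B$ is $g$-compressible by Theorem~\ref{th:wtt}. Moreover
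$C(x)-2\,\ic(x:B)\to\infty$. For if $k>0$ is least with $C(x)\le k+g(k)$, this
difference is at least $g(k-1)-(k-1)-O(1)$.

Let $u\le_TB$ be an increasing bound on the use of the reduction, so that
\eqref{eq:use} holds. Let $d$ be a large constant and suppose that
$C(n|k)\le g(k)-2d$. Since $g$ is strictly increasing, padding gives
$C(n)\le g(k)-2d+2\log d+O(1)\le g(k)-d$. By Lemma~\ref{le:growth},
\[
u(n)\le n':=\beta(g(k)-d+c),
\]
where $c$ does not depend on $d$. Now $C(n'|k)\le g(k)-d+O(1)$. So for $d$
large enough we get $D_A(n)\le D_B(n')+O(1)\le k+O(1)$.
\end{proof}

The rate $g(k)=2^k$ gives the characterization of Kummer's bound.

\begin{corollary}\label{co:log}
The T-degree of an r.e.\ set $A$ contains an r.e.\ set $B$ with
$\ic(x:B)\le\log C(x)+O(1)$ if and only if $D_A(n)\le\log C(n)+O(1)$. In that
case $B=A^*$ works. These degrees form an ideal in the r.e.\ degrees.
\end{corollary}

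\begin{proof}
The equivalence and the downward closure follow from Theorem~\ref{th:T} and
\eqref{eq:rate1}. The join of two sets satisfying \eqref{eq:log} again
satisfies \eqref{eq:log}.
\end{proof}

The next theorem shows that Theorem~\ref{th:T} fails for $g(k)=k$. We use the
following characterization from \cite{DJS}: an r.e.\ degree is array
nonrecursive iff no function $h\le_{\wtt}\emptyset'$ dominates all functions
recursive in that degree. The complete degree is array nonrecursive.

\begin{theorem}\label{th:half}
{\rm(a)} There is a T-complete r.e.\ set $B$ with $\ic(x:B)\le C(x)/2+O(1)$ for
all $x$.

{\rm(b)} If $B$ is r.e.\ and of array nonrecursive degree, in particular if $B$
is T-complete, then there is $c$ such that $\ic(x:B)\ge C(x)/2-c$ for
infinitely many $x$.
\end{theorem}

\begin{proof}
(a) Let $a_0,a_1,\dots$ be a recursive one-one enumeration of the programs that
halt on $\lambda$. Dekker's deficiency set $A=\{s:(\exists t>s)\,[a_t<a_s]\}$
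is r.e.\ and has the same T-degree as the enumerated set \cite{De}. So $A$ is
T-complete.

For large $k$ let $\tau_k$ be the last $s$ with $l(a_s)\le k$. A number
$s\le\tau_k$ is in $A$ iff $a_t<a_s$ for some $t\in(s,\tau_k]$. Indeed, if
$l(a_s)\le k$, then every witness $t$ is at most $\tau_k$, and otherwise
$t=\tau_k$ is a witness. Since $\omega_k$ determines $\tau_k$, we have
$D_A(\tau_k)\le k+O(1)$.

If $\beta(k)\ge\tau_{k+d}$, then from $\omega_k$ and $d$ we can compute
$E_{k+d}$, and hence the first number outside $E_{k+d}$. This requires
$k+d<k+2\log d+O(1)$, which fails for a large constant $d$. For this $d$ we
thus have $\beta(k)<\tau_{k+d}$ for all $k$. Therefore $D_A(n)\le C(n)+O(1)$.
By Theorem~\ref{th:wtt} and \eqref{eq:rate2} with $p=1$, the set $B=A^*$ is as
required.

(b) Otherwise Lemma~\ref{le:growth} applies to $B$. For every nondecreasing
$f\le_TB$ and all large $m$ we then have
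\[
f(m)\le f(\beta(\lfloor m/2\rfloor))\le\beta(\lfloor m/2\rfloor+c)\le\beta(m).
\]
So $\beta$ dominates all functions recursive in $B$. But
$\beta\le_{\wtt}\emptyset'$, a contradiction.
\end{proof}

For linear bounds our results combine into a formula. Put
\[
\alpha(B)=\limsup_{x\to\infty}\frac{\ic(x:B)}{C(x)},\qquad
\gamma(A)=\limsup_{n\to\infty}\frac{D_A(n)}{C(n)}.
\]

\begin{corollary}\label{co:exp}
Let $A$ be r.e.\ and $\gamma=\gamma(A)$, and read $\gamma/(1+\gamma)$ as $1$ if
$\gamma=\infty$. With $B$ ranging over r.e.\ sets,
\[
\min_{B\ge_{\wtt}A}\alpha(B)=\alpha(A^*)=\frac{\gamma}{1+\gamma},\qquad
\min_{B\ge_TA}\alpha(B)=\min\Bigl(\frac{\gamma}{1+\gamma},\frac12\Bigr).
\]
\end{corollary}

\begin{proof}
Let $p>0$ be rational, and use \eqref{eq:rate2}. If $\gamma<p$, then
$\alpha(A^*)\le p/(1+p)$. Conversely, suppose that $\alpha(B)<p/(1+p)$. Then
$\gamma\le p$ follows from Theorem~\ref{th:wtt} if $A\le_{\wtt}B$, and from
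Theorem~\ref{th:T} if $A\le_TB$ and $p<1$. Finally, the set of
Theorem~\ref{th:half}(a) computes $A$.
\end{proof}

\section{Sets of low instance complexity are $K$-trivial}

Let $K$ denote prefix-free complexity. A set is \emph{$K$-trivial} if its
initial segment of length $n$ has prefix-free complexity at most $K(n)+O(1)$.
Let $(\Omega_s)$ be a strictly increasing recursive sequence of rationals in
$[0,1)$ converging to Chaitin's $\Omega$.

Given a recursive approximation $(A_s)$ of a set $A$, let $x_s$ be the least
$x<s$ with $A_{s-1}(x)\ne A_s(x)$, if there is one. The set $A$ \emph{obeys} a
cost function $\mathbf c$ if $\sum_s\mathbf c(x_s,s)<\infty$ for some such
approximation. For rational $q\in(0,1]$ let
$\mathbf c_q(x,s)=(\Omega_s-\Omega_x)^q$. We use three known results.
\begin{itemize}
\item A set is $K$-trivial iff it obeys $\mathbf c_1$ (Nies \cite{Ni}).
\item Let $q=a/b<1$. A set obeys $\mathbf c_q$ iff it is a \emph{$q$-base},
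that is, there is a Martin-L\"of random $Z_1\oplus\dots\oplus Z_b$ such that
the set is recursive in the join of any $a$ of the $Z_i$ (Greenberg, Miller,
and Nies \cite{GMN}).
\item Every strongly jump-traceable r.e.\ set obeys every benign cost function
(Greenberg and Nies \cite{GN}). A monotone cost function is \emph{benign} if
the number of disjoint intervals $[x,s)$ with $\mathbf c(x,s)\ge2^{-k}$ is
bounded by a recursive function of $k$.
\end{itemize}
The first lemma is an instance of the usual technique of speeding up an
approximation.

\begin{lemma}\label{le:cost}
Let $A$ be any set and $0<p<q\le1$. Suppose that $\pi(j,s)$ is recursive,
changes its value $O(2^{pj})$ times as $s$ grows, and converges to a program
that computes $\chi_A$ on $[0,\beta(j)]$. Then $A$ obeys $\mathbf c_q$.
\end{lemma}

\begin{proof}
If $\Omega_s-\Omega_x\ge2^{-j}$, then $(\Omega_x,\Omega_s]$ contains a multiple
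of $2^{-j}$. The first stage at which this multiple is reached exceeds $x$ and
has complexity at most $j+O(1)$. So $x\le\beta(j+c)$ for a constant $c$.

For $i=0,1,\dots$ search for a stage $u_i>u_{i-1}$ and a set
$A_i\subseteq[0,i]$ such that
\[
U_{u_i}(\pi(j+c,u_i),x)=\chi_{A_i}(x)
\]
for all $j\le i+1$ and $x\le i$ with $\Omega_{i+1}-\Omega_x\ge2^{-j}$. The
search succeeds, since $A\cap[0,i]$ works at all large stages. For each $x$
there is a fixed $j$ that qualifies for all large $i$, so $(A_i)$ converges to
$A$.

Suppose that $A_i$ and $A_{i+1}$ differ at $x\le i$, and let $j$ be least with
$\Omega_{i+1}-\Omega_x\ge2^{-j}$. The cost of this change is at most
$2^{-(j-1)q}$. If $j\le i+1$, then $\pi(j+c,u_i)\ne\pi(j+c,u_{i+1})$. So the
total cost is at most
$\sum_jO(2^{pj})2^{-(j-1)q}+\sum_i2^{-(i+1)q}<\infty$.
\end{proof}

\begin{theorem}\label{th:cost}
Let $A$ be r.e.\ and let $q\in(0,1]$ be rational.
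\begin{enumerate}
\item[\rm(a)] If $\gamma(A)<q$, then $A$ obeys $\mathbf c_q$.
\item[\rm(b)] If $A$ obeys $\mathbf c_q$, then $\gamma(A)\le q$.
\item[\rm(c)] If $A$ is strongly jump-traceable, then
$D_A(n)\le\log C(n)+O(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose rationals $\gamma(A)<p'<p<q$. Lemma~\ref{le:conv}(b), applied to
$E_j\cup\{0\}$, gives $\rho_A(\beta(j))\le p'j+O(\log j)$. So for a suitable
constant $c$ every $x\le\beta(j)$ is $k_j$-decided, where
$k_j=\lfloor pj\rfloor+c$. Let $F_{j,s}$ be the set of programs of length at
most $k_j$ that are not refuted at stage $s$. Let $\pi(j,s)$ be a program,
depending only on $F_{j,s}$, which on input $x$ waits until $x$ enters $A$ or a
member of $F_{j,s}$ outputs $0$ on $x$, and answers accordingly. Now
Lemma~\ref{le:cost} applies.

For (b) and (c), take a recursive approximation of $A$ and let $N(j)$ be the
number of stages $s$ with $\Omega_s-\Omega_{x_s}\ge2^{-j}$. If $N(j)$ is
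finite, then $j$ and $N(j)$ determine the last such stage $s^*$. On input $x$,
wait for $s\ge s^*$ with $\Omega_s-\Omega_x\ge2^{-j}$ and output $A_s(x)$. No
later change at $x$ is possible. So this program computes $\chi_A$ on $[0,n]$
whenever $\Omega-\Omega_n>2^{-j}$.

If $\Omega-\Omega_n\le2^{-j}$, then $n$, $j$, and $O(1)$ further bits determine
the first $j$ digits of $\Omega$. Since $\Omega$ is random, this implies
$j\le K(n)+K(j)+O(1)$. Hence, for each $\epsilon>0$, the program works for all
$j\ge(1+\epsilon)C(n)+O_\epsilon(1)$.

In (b) we may assume $N(j)=O(2^{qj})$. The program then has length
$qj+O(\log j)$, and $\gamma(A)\le q$ follows.

In (c), let $\mathbf c(x,s)=1/j$ for the least $j\ge1$ with
$\Omega_s-\Omega_x\ge2^{-j}$, and let $\mathbf c(x,s)=0$ for $x\ge s$. This
cost function is benign, so we may assume $N(j)=O(j)$. Take $j=2^k$ with
$k=\log C(n)+O(1)$ large enough. We write $N(j)$ with $k+c$ bits, for a fixed
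$c$. This string also determines $j$, so $D_A(n)\le k+O(1)$.
\end{proof}

Together with Corollaries~\ref{co:log} and~\ref{co:exp} this gives:

\begin{corollary}\label{co:triv}
Let $A$ be r.e.
\begin{enumerate}
\item[\rm(a)] The T-degree of $A$ contains an r.e.\ set $B$ with
$\alpha(B)<1/2$ iff $A$ is a $q$-base for some $q<1$. In that case $A$ is
$K$-trivial, and the least value of $\alpha(B)$ is $q_0/(1+q_0)$, where
$q_0=\inf\{q: A \text{ is a $q$-base}\}$.
\item[\rm(b)] If $A$ is strongly jump-traceable, then
$\ic(x:A^*)\le\log C(x)+O(1)$.
\end{enumerate}
\end{corollary}

Nonrecursive strongly jump-traceable r.e.\ sets exist \cite{FNS}, so part (b)
includes Kummer's theorem.

So far we have relied on the fact that a refutation is final. For sets that are
not r.e.\ we replace refutations by conflicts between programs.

\begin{theorem}\label{th:any}
Let $A$ be an arbitrary set.
\begin{enumerate}
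\item[\rm(a)] If $C(x)-2\,\ic(x:A)\to\infty$, then $A\le_{\wtt}\emptyset'$.
\item[\rm(b)] If $\alpha(A)<1/3$, then $A$ is $K$-trivial. In particular, every
set satisfying \eqref{eq:log} is $K$-trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Call a program \emph{correct} if all of its $0/1$-values agree with
$\chi_A$. Let $G_k$ be the set of correct programs of length at most $k$. Two
programs $p,p'$ \emph{conflict} if on some input one outputs $0$ and the other
outputs $1$. Let $x_{p,p'}$ be the first such input found. If
$l(p),l(p')\le k+1$, then $C(x_{p,p'})\le2k+O(1)$. So there is $k_0$ such that
$\ic(x_{p,p'}:A)\le k$ for all such pairs whenever $k\ge k_0$. We claim that
for $k\ge k_0$,
\begin{equation}\label{eq:G}
G_{k+1}=\{p: l(p)\le k+1\text{ and $p$ conflicts with no member of }G_k\}.
\end{equation}
Correct programs do not conflict with each other. Suppose that $l(p)\le k+1$
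and $p$ is not correct. Then $p$ conflicts with a correct program; let $p'$ be
a shortest one. If $l(p')=h+1$ with $h\ge k$, then some correct program of
length at most $h$ decides $x_{p,p'}$. It agrees with $p'$ there, so it
conflicts with $p$, contrary to the choice of $p'$. Hence $p'\in G_k$, and
\eqref{eq:G} is proved.

Thus $G_k$ can be computed from the fixed set $G_{k_0}$ and the conflict
relation on programs of length at most $k$. This relation is r.e. For
$k=l(x)+O(1)$ some member of $G_k$ decides $x$, which proves (a).

(b) Choose a rational $\delta>2$ with $\alpha(A)<1/(1+\delta)$. The hypothesis
of (a) holds. Applying \eqref{eq:G} to the conflicts found by stage $s$ gives a
recursive approximation $G_{k,s}$ of $G_k$, for $k\ge k_0$, with fewer than
$2^{2k+2}$ changes.

Let $n=\beta(\lfloor\delta k\rfloor)$. Call $x\le n$ \emph{covered} once some
member of $G_k$ has halted on all of $[0,n]$ and has given a $0/1$-value on
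$x$. Given $n$ and $G_k$, we repeatedly select the least uncovered $x\le n$ and
wait until it is covered. Each completed wait uses a new program, so at most
$2^{k+1}$ numbers are selected.

Add the number of halting programs of length at most $\delta k$ to the number
of conflicting pairs of programs of length at most $k$. This sum has
$\delta k+O(1)$ bits, and together with $k$ it determines both $n$ and $G_k$.
So every selected $x$ has $C(x)\le(1+\delta)k+O(1)$. For large $k$ this implies
$\ic(x:A)\le k$. Then every wait ends, and all of $[0,n]$ becomes covered.

For a large constant $c$ let $k=\lceil j/\delta\rceil+c$. Let $\pi(j,s)$ be the
program that runs all members of $G_{k,s}$ in parallel and returns the first
$0/1$-value found. Lemma~\ref{le:cost} applies with $p=2/\delta$ and $q=1$. So
$A$ obeys $\mathbf c_1$.
\end{proof}

The table summarizes the results for r.e.\ $A$. In each row, the first
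condition holds iff $A^*$ satisfies the second. A cross means that it is also
equivalent to $A$ being reducible, in the indicated sense, to some r.e.\ set
satisfying the second. The blank entries fail by Theorem~\ref{th:half}(a) and
the remark following Theorem~\ref{th:icc}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|}\hline
bound on $D_A(n)$ & bound on instance complexity & wtt & T\\ \hline\hline
$\log C(n)+O(1)$ & $\log C(x)+O(1)$ & $\times$ & $\times$\\ \hline
$p\,C(n)+O(1)$, $0<p<1$ & $\frac{p}{1+p}C(x)+O(1)$ & $\times$ & $\times$\\ \hline
$p\,C(n)+O(1)$, $p\ge1$ & $\frac{p}{1+p}C(x)+O(1)$ & $\times$ & \\ \hline
$o(2^{C(n)})$ & no hard instances & $\times$ & \\ \hline
\end{tabular}
\end{center}

\noindent
{\it Remark:} Two questions are left open. In the last two rows, a T-degree
contains an r.e.\ set with the second property iff it contains an r.e.\ set
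with the first, but we have no purely degree-theoretic description of these
degrees. Also, we do not know whether $1/3$ can be replaced by $1/2$ in
Theorem~\ref{th:any}(b). For r.e.\ sets it can, and $1/2$ is then optimal.

\end{document}
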